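\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Mean values of the double zeta-function]{A short proof of the mean value theorems for the double zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the mean square formulas of Matsumoto and
Tsumura for the Euler double zeta-function $\zeta_2(s_0,s)$. Apart from one
explicit term, the function is written exactly as an absolutely convergent
series, which is squared and integrated term by term. No approximation formula
and no estimate of exponential sums is needed.
\end{abstract}

\maketitle

\section{Introduction and the statement of results}\label{sec-1}

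In what follows $s_0=\sigma_0+it_0$ and $s=\sigma+it$ are complex numbers,
$j,k,m,N$ are positive integers, and $T\geq 2$. Implied constants may depend on
$s_0$ and $\sigma$.

Put $a_k=\sum_{m<k}m^{-s_0}$, so that $a_1=0$. The Euler double zeta-function is
the meromorphic continuation of
\begin{equation}\label{def}
\zeta_2(s_0,s)=\sum_{k=1}^\infty\frac{a_k}{k^s}\qquad(\sigma>1,\ \sigma_0+\sigma>2)
\end{equation}
(see Atkinson \cite{Atk} and Akiyama, Egami and Tanigawa \cite{AET}). The study
of its mean square in $t$ was begun by Matsumoto and Tsumura \cite{MT}. They found
that the mean value is given by
\[
\zeta_2^{[2]}(s_0,2\sigma)=\sum_{k=1}^\infty\frac{|a_k|^2}{k^{2\sigma}}.
\]
As in their work, $s_0$ and $\sigma$ are fixed while $T\to\infty$, and the path of
integration has to avoid the singular locus $s_0+s=2$. Thus in the three theorems
below we assume that
\begin{equation}\label{avoid}
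s_0+\sigma+it\neq 2\qquad\text{for all }t\geq 2.
\end{equation}
Our aim is to give a simple proof of their main result, which is the following.

\begin{theorem}[{\cite[Theorem 1.3]{MT}}]\label{T-MT}
If $\frac12<\sigma_0<\frac32$, $\frac12<\sigma\leq1$ and
$\frac32<\sigma_0+\sigma\leq2$, then
\begin{align*}
\int_2^T|\zeta_2(s_0,s)|^2dt&=\zeta_2^{[2]}(s_0,2\sigma)T+O(T^{1/2})\\
&\quad+\begin{cases}
O(T^{4-2\sigma_0-2\sigma}\log T)&(\sigma_0<1,\ \sigma<1)\\
O(T^{2-2\sigma_0}(\log T)^2)&(\sigma_0<1,\ \sigma=1)\\
O(T^{2-2\sigma}(\log T)^3)&(\sigma_0=1,\ \sigma<1)\\
0&(\sigma_0=1,\ \sigma=1)\\
O(T^{2-2\sigma}\log T)&(\sigma_0>1,\ \sigma<1).
\end{cases}
\end{align*}
\end{theorem}

To treat all cases together, we set
\[
\alpha=\min(\sigma,\ \sigma_0+\sigma-1),\qquad
\kappa=\begin{cases}1&(s_0=1)\\0&(s_0\neq1),\end{cases}
\]
and prove a slightly stronger statement.

\begin{theorem}\label{T-main}
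If $\alpha>\frac12$, then
\[
\int_2^T|\zeta_2(s_0,s)|^2dt=\zeta_2^{[2]}(s_0,2\sigma)T+
\begin{cases}
O(T^{2-2\alpha}(\log T)^{2\kappa+1})&(\alpha<1)\\
O((\log T)^{2\kappa+2})&(\alpha=1)\\
O(1)&(\alpha>1).
\end{cases}
\]
\end{theorem}

This contains Theorem \ref{T-MT}. In the first two cases of that theorem we have
$\alpha=\sigma_0+\sigma-1<1$ and $\kappa=0$. In the third and the fifth we have
$\alpha=\sigma<1$, with $\kappa\leq1$ and $\kappa=0$ respectively. In the fourth
we have $\alpha=1$, and the error is $O((\log T)^4)$. Theorems 1.1 and 1.2 of
\cite{MT}, where $\sigma_0>1$ and $\alpha=\sigma$, are contained as well.

Let us recall the earlier proofs. Matsumoto and Tsumura first approximate
$\zeta_2(s_0,s)$ pointwise, using van der Corput's lemma on exponential sums
\cite[Lemma 4.10]{Titch} and a Mellin--Barnes integral, and then estimate a
fourfold sum in several ranges. Ikeda, Matsuoka and Nagata
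\cite[Theorem 1.2]{IMN} found a shorter proof, with better error terms, which also
covers the boundary $\alpha=\frac12$. They expand $a_k$ by the Euler--Maclaurin
formula and apply the Hardy--Littlewood approximation to $\zeta(s)$, together with
an analogue for $\zeta'(s)$ when $s_0=1$. Both approximations again rest on van der
Corput's lemma. They then use the mean value theorem of Montgomery and Vaughan
\cite{MV} on dyadic intervals. Recently Onozuka \cite{Ono} obtained lower-order
terms on the boundary from shifted second moments of $\zeta(s)$.

Our proof of Theorem \ref{T-main} uses none of these tools. For $k>T$ we subtract
$\int_{k-1}^k u^{-s}du$ from $k^{-s}$. This leads to an absolutely convergent series
$\sum_k c_k(t)k^{-it}$, whose coefficients are those of \eqref{def} for $k\leq T$
and vary slowly with $t$ for $k>T$. We never show that the part $k>T$ is pointwise
small. We keep it, and integrate the square of the whole series as one does in the
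region of absolute convergence.

If the classical Hilbert inequality is admitted, the same argument saves a
logarithm and reaches the boundary. We record this as a supplement, which is not
needed for Theorems \ref{T-MT} and \ref{T-main}.

\begin{theorem}\label{T-sharp}
If $\frac12\leq\alpha<1$, then
\[
\int_2^T|\zeta_2(s_0,s)|^2dt=T\sum_{k\leq T}\frac{|a_k|^2}{k^{2\sigma}}
+O\left(T^{2-2\alpha}(\log T)^{2\kappa}\right).
\]
\end{theorem}

\begin{remark}
Theorems \ref{T-main} and \ref{T-sharp} together amount to
\cite[Theorem 1.2]{IMN} (see Remark \ref{R-last}), so our contribution is the proof
and not the estimates. Comparing $k^{-s}$ with an integral is the familiar way of
continuing $\zeta(s)$ to $\sigma>0$, and Lemma \ref{L-exact} is a first-order form
of the Euler--Maclaurin continuation of $\zeta_2$, as in \cite{AET}. Lemma
\ref{L-mean} adapts the classical computation of \cite[Section 7.2]{Titch}. The idea
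of retaining the tail of a Dirichlet series exactly, and estimating it only on
average over $t$, occurs in Ivi\'c \cite{Ivic} and in Broucke and Hilberdink
\cite[Proposition 2.2]{BH}. There the tail is an integral which needs estimates of
its own. Here it is part of the same series as the initial sum, and one lemma
handles both.
\end{remark}

In Section \ref{sec-2} we derive the exact formula, and in Section \ref{sec-3} we
deduce Theorem \ref{T-main}. Section \ref{sec-4} contains the additional argument
for Theorem \ref{T-sharp}.

\section{The exact formula}\label{sec-2}

For $k\geq2$ and $z\in\mathbb{C}$, let $\delta_k(z)=\int_0^1\{1-(1-v/k)^{-z}\}\,dv$,
so that
\begin{equation}\label{split}
\frac1{k^z}=\int_{k-1}^k\frac{du}{u^z}+\frac{\delta_k(z)}{k^z}.
\end{equation}
We have $\delta_k'(z)=\int_0^1(1-v/k)^{-z}\log(1-v/k)\,dv$ and $\delta_k(0)=0$. Hence
\begin{equation}\label{delta}
\delta_k'(z)\ll\frac1k,\qquad \delta_k(z)\ll\frac{|z|}k,
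\end{equation}
uniformly when $\Re z$ is bounded.

Write $w=s_0+s-1$, so that $\alpha=\min(\Re s,\Re w)$. Then
\begin{equation}\label{size}
|a_kk^{-s}|+|k^{-w}|\ll B_k,\qquad\text{where}\quad B_k=k^{-\alpha}(\log 2k)^\kappa.
\end{equation}
This follows from $|a_k|\leq\sum_{m<k}m^{-\sigma_0}$, except when $\sigma_0=1$ and
$t_0\neq0$. In that case \eqref{split} and \eqref{delta} give
$a_{k+1}=\int_1^ku^{-1-it_0}du+O(1)=O(1)$, as required.

\begin{lemma}\label{L-exact}
Suppose that $\alpha>0$, $s\neq1$ and $w\neq1$. Then for every $N$,
\begin{equation}\label{exact}
\zeta_2(s_0,s)=\sum_{k\leq N}\frac{a_k}{k^s}
+\sum_{k>N}\left(\frac{a_k\delta_k(s)}{k^s}+\frac{\delta_k(w)}{(s-1)k^w}\right)+R_N(s),
\end{equation}
where
\[
R_N(s)=\frac1{s-1}\left(a_{N+1}N^{1-s}+\frac{N^{1-w}}{w-1}\right).
\]
\end{lemma}

\begin{proof}
First let $\alpha>1$, so that all the sums below converge absolutely. Apply
\eqref{split} with $z=s$ to the terms $k>N$ of \eqref{def}. The integrals contribute
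\begin{align*}
\sum_{k>N}a_k\int_{k-1}^k\frac{du}{u^s}
&=\sum_{m=1}^\infty\frac1{m^{s_0}}\int_{\max(m,N)}^\infty\frac{du}{u^s}\\
&=\frac1{s-1}\left(a_{N+1}N^{1-s}+\sum_{m>N}\frac1{m^w}\right).
\end{align*}
By \eqref{split} with $z=w$, the last sum equals
$N^{1-w}/(w-1)+\sum_{k>N}\delta_k(w)k^{-w}$. This proves \eqref{exact} for $\alpha>1$.

Now keep $s_0$ fixed. By \eqref{delta} and \eqref{size}, the $k$-th term of the
infinite series in \eqref{exact} is $O(k^{-1-\alpha}\log k)$, locally uniformly in
$s\neq1$. The series is therefore holomorphic for $\alpha>0$, $s\neq1$, and the lemma
follows by analytic continuation in $s$.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{sec-3}

We first compute the mean square of a series with slowly varying coefficients.

\begin{lemma}\label{L-mean}
Let $c_1,c_2,\ldots$ be continuously differentiable functions on $[2,T]$ with
$|c_k(t)|+T|c_k'(t)|\leq\beta_k$, and suppose that
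\[
K=\sup_{k\geq1}k\beta_k\quad\text{and}\quad L=\sum_{k=1}^\infty\beta_k\log2k
\]
are finite. Then, with an absolute implied constant,
\[
\int_2^T\left|\sum_{k=1}^\infty c_k(t)k^{-it}\right|^2dt
=\int_2^T\sum_{k=1}^\infty|c_k(t)|^2dt+O(KL).
\]
\end{lemma}

\begin{proof}
Since $\sum\beta_k<\infty$, we may expand the square and integrate termwise. The
diagonal gives the main term. For $j<k$, integration by parts and the inequalities
$\log(k/j)\geq(k-j)/k$ and $\beta_j\leq K/j$ give
\begin{equation}\label{offdiag}
\left|\int_2^Tc_j(t)\overline{c_k(t)}\left(\frac kj\right)^{it}dt\right|
\leq\frac{4\beta_j\beta_k}{\log(k/j)}
\leq4K\beta_k\left(\frac1j+\frac1{k-j}\right).
\end{equation}
Summing over $j<k$ and then over $k$, we obtain $O(KL)$. The terms with $j>k$ are the
complex conjugates of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $N=\lfloor T\rfloor$ and $2\leq t\leq T$. By Lemma \ref{L-exact},
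\[
\zeta_2(s_0,s)=D(t)+R_N(s),\qquad D(t)=\sum_{k=1}^\infty c_k(t)k^{-it},
\]
where
\[
c_k(t)=\begin{cases}
a_kk^{-\sigma}&(k\leq T)\\[1mm]
a_kk^{-\sigma}\delta_k(s)+k^{1-s_0-\sigma}\dfrac{\delta_k(w)}{s-1}&(k>T).
\end{cases}
\]
Since $|s|+|w|\ll t\leq|s-1|$, it follows from \eqref{delta} and \eqref{size} that
$c_k(t)\ll TB_k/k$ and $c_k'(t)\ll B_k/k$ for $k>T$. Thus Lemma \ref{L-mean} applies
with
\[
\beta_k=CB_k\min(1,T/k),
\]
where $C$ depends only on $s_0$ and $\sigma$.

Put $M=\sum_k\beta_k$ and $P=T^{1-\alpha}(\log T)^\kappa$. Clearly $|D(t)|\leq M$. By
\eqref{avoid} we have $|w-1|\gg1$, so \eqref{size} gives
$R_N(s)\ll NB_N/t\ll P/t$. Hence
\begin{equation}\label{polar}
|\zeta_2(s_0,s)|^2=|D(t)|^2+O(MP/t+P^2/t^2).
\end{equation}
The numbers $|c_k(t)|^2$ and $|a_k|^2k^{-2\sigma}$ coincide for $k\leq T$, and both are
$O(B_k^2)$ for $k>T$. Since $2\alpha>1$, we have $\sum_{k>T}B_k^2\ll P^2/T$, and so
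\begin{equation}\label{diag}
\sum_{k=1}^\infty|c_k(t)|^2=\zeta_2^{[2]}(s_0,2\sigma)+O(P^2/T).
\end{equation}
Integrating \eqref{polar}, and using Lemma \ref{L-mean} and \eqref{diag}, we obtain
\begin{equation}\label{total}
\int_2^T|\zeta_2(s_0,s)|^2dt=\zeta_2^{[2]}(s_0,2\sigma)(T-2)+O(KL+MP\log T+P^2).
\end{equation}
Finally, from $\beta_k=Ck^{-\alpha}(\log2k)^\kappa\min(1,T/k)$ we read off
\begin{equation}\label{KML}
\begin{array}{llll}
K\ll P,\quad&M\ll P,&L\ll P\log T&(0<\alpha<1),\\
K\ll P,&M\ll P\log T,\quad&L\ll P(\log T)^2\quad&(\alpha=1),\\
K\ll1,&M\ll1,&L\ll1&(\alpha>1).
\end{array}
\end{equation}
In these three cases the error term in \eqref{total} is $O(P^2\log T)$,
$O(P^2(\log T)^2)$ and $O(1)$, respectively. This proves Theorem \ref{T-main}, and with
it Theorem \ref{T-MT}.
\end{proof}

\section{Proof of Theorem \ref{T-sharp}}\label{sec-4}

Hilbert's inequality (see \cite[Chapter VIII]{HLP}) states that, for finite complex
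sequences,
\begin{equation}\label{Hilbert}
\left|\sum_{j\neq k}\frac{x_j\overline{y_k}}{k-j}\right|
\leq\pi\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigl(\sum_k|y_k|^2\Bigr)^{1/2}.
\end{equation}
We recall Toeplitz's proof. With $X(\theta)=\sum x_je^{-2\pi ij\theta}$ and
$Y(\theta)=\sum y_ke^{-2\pi ik\theta}$, the double sum equals
$2\pi i\int_0^1(\theta-\frac12)X(\theta)\overline{Y(\theta)}\,d\theta$, and one applies
the Cauchy--Schwarz inequality and Parseval's identity. The idea of reducing sums with
denominator $\log(k/j)$ to \eqref{Hilbert} is taken from Ramachandra \cite{Rama}.

\begin{proof}[Proof of Theorem \ref{T-sharp}]
Let $T\geq4$, and keep the notation of Section \ref{sec-3}. The bounds for $c_k$ and
$c_k'$, as well as \eqref{polar} and \eqref{KML}, require only $\alpha>0$. In particular
$K,M\ll P$.

The function $1/u-1/(2\sinh(u/2))$ is bounded for real $u\neq0$. Taking $u=\log(k/j)$,
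we get
\[
\frac1{\log(k/j)}=\frac{\sqrt{jk}}{k-j}+O(1)\qquad(j\neq k).
\]
Therefore, whenever $|x_k|,|y_k|\leq\beta_k$ for all $k$, inequality \eqref{Hilbert} gives
\[
H(x,y):=\sum_{j\neq k}\frac{x_j\overline{y_k}}{\log(k/j)}
\ll\sum_kk\beta_k^2+M^2\leq KM+M^2\ll P^2.
\]
The passage to infinite sequences is allowed because $H(x,y)$ converges absolutely, by
the second inequality in \eqref{offdiag}.

Take $x_k=c_k(t)k^{-it}$ and $y_k=Tc_k'(t)k^{-it}$. After integration by parts, the
off-diagonal part of $\int_{T/2}^T|D(t)|^2dt$ is
\[
\frac1i\Bigl[H(x,x)\Bigr]_{t=T/2}^{t=T}
-\frac1{iT}\int_{T/2}^T\{H(x,y)+H(y,x)\}\,dt\ll P^2.
\]
Let $S(T)=\sum_{k\leq T}|a_k|^2k^{-2\sigma}$. Since $\sum_{k>T}\beta_k^2\leq KM/T$, the
diagonal part is $\frac T2S(T)+O(P^2)$. Hence, by \eqref{polar},
\[
\int_{T/2}^T|\zeta_2(s_0,s)|^2dt=\frac T2S(T)+O(P^2).
\]
Also $S(T)-S(T/2)\ll P^2/T$ by \eqref{size}. It follows that the function
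$G(T)=\int_2^T|\zeta_2(s_0,s)|^2dt-TS(T)$ satisfies
\[
G(T)-G(T/2)\ll T^{2-2\alpha}(\log T)^{2\kappa}\qquad(T\geq4).
\]
Add these estimates for $T,T/2,T/4,\ldots$ until the interval $[2,4]$ is reached, on which
$G$ is bounded. Since $\alpha<1$, the bounds decrease geometrically, and the theorem
follows.
\end{proof}

\begin{remark}\label{R-last}
For $\frac12<\alpha<1$ we have $S(T)=\zeta_2^{[2]}(s_0,2\sigma)+O(P^2/T)$, so Theorem
\ref{T-sharp} removes one factor $\log T$ from Theorem \ref{T-main}. For $\alpha=\frac12$
the boundary formulas of \cite[Theorem 1.2]{IMN} follow on inserting in $S(T)$ the
standard expansions
\[
a_k=\begin{cases}
\zeta(s_0)+k^{1-s_0}/(1-s_0)+O(k^{-\sigma_0})&(s_0\neq1)\\
\log k+O(1)&(s_0=1).
\end{cases}
\]
For example, if $\sigma_0+\sigma=\frac32$ and $\sigma>\frac12$, then
$S(T)=|s_0-1|^{-2}\log T+O(1)$, and hence
\[
\int_2^T|\zeta_2(s_0,s)|^2dt=\frac{T\log T}{|s_0-1|^2}+O(T).
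\]
The appearance of a logarithm here was conjectured in \cite{MT} and first proved in
\cite{IMN}.
\end{remark}

\end{document}
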